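\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Every Bernstein-Sato root is an integrability threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bernstein-Sato ideal, $\D$-module, real log-canonical threshold.}
\subjclass{14F10, 32C38, 32S40.}

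\begin{document}

\begin{abstract}
The real and complex log-canonical thresholds give roots of the Bernstein-Sato polynomial through integration by parts against Lebesgue measure. We prove a converse. For a reduced polynomial with arbitrary singularities, every root arises as the integrability threshold of a positive measure that obeys integration by parts. Its multiplicity is read off from the logarithmic term in the volume growth. For tuples with reduced product, such measures determine all codimension-one components of the zero locus of the Bernstein-Sato ideal, with their multiplicities.
\end{abstract}

\maketitle

\section{Introduction}

Consider non-constant polynomials $f_1,\ldots,f_r$ on $X=\C^n$. Put $F=(f_1,\ldots,f_r)$, $f=f_1\cdots f_r$ and $D=\{f=0\}$, and write $\D_X$ for the Weyl algebra. The {\it Bernstein-Sato ideal} $B_F$ is formed by those $b\in\C[s_1,\ldots,s_r]$ for which
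$$b\cdot f_1^{s_1}\cdots f_r^{s_r}\in\D_X[s_1,\ldots,s_r]\,f_1^{s_1+1}\cdots f_r^{s_r+1}.$$
For $r=1$ its monic generator is the {\it Bernstein-Sato polynomial} $b_f(s)$. By Sabbah \cite{Sab} and Gyoja \cite{Gy}, each codimension-one component of the zero locus $Z(B_F)$ is defined by a linear polynomial
\begin{equation}\label{eqL}
l_1s_1+\cdots+l_rs_r+l_0,\qquad (l_1,\ldots,l_r)\in\mathbb{Q}^r_{\ge0}\setminus\{0\},\quad l_0\in\mathbb{Q}_{>0}.
\end{equation}

A classical way to find roots is to let a positive integral diverge. It shows that the log-canonical threshold \cite{Ko}, the jumping numbers in $(0,1]$ \cite{ELSV}, and the real log-canonical threshold \cite{S-real} are roots of $b_f(-s)$. Budur, van der Veer and Van Werde \cite{BVV} extended the method to tuples and obtained lower bounds for $Z(B_F)$. These results miss many roots, already for rational double points. We show that none is missed once the measure is allowed to vary.

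\begin{definition}\label{defS}
Let $c\in\C^r$. A {\it $c$-Stokes measure} for $F$ is a positive Borel measure $\mu$ on $X$ with compact support, for which there exist a polynomial $h\neq0$ and a closed form $\theta=\sum\theta_idx_i$ with coefficients in $R=\C[x,1/h]$ such that:
\begin{enumerate}
\item[(S1)] $\mu$ is concentrated on $\{h\ne0,\ \re f>0\}$, every element of $R$ is $\mu$-integrable, and $\arg f\to0$ as $f\to0$ on $\supp\mu\setminus D$;
\item[(S2)] for all $g\in R[1/f]$ and all $i$, the function
$$s\mapsto\int\Big(\pa_ig+\theta_ig+\sum_{j=1}^r(s+c_j)\frac{\pa_if_j}{f_j}\,g\Big)f^s\,d\mu,\qquad \re s\gg0,$$
extends to an entire function.
\end{enumerate}
For $c=0$ we say {\it Stokes measure}. The measure has {\it type} $(\alpha,m)$, with $\alpha\in\R_{>0}$ and $m\in\mathbb{Z}_{>0}$, if
$$\mu\{|f|\le\rho\}\asymp\rho^\alpha|\log\rho|^{m-1}\qquad(\rho\to0).$$
In that case $|f|^{-\lambda}$ is $\mu$-integrable exactly for $\lambda<\alpha$.
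\end{definition}

Condition (S2) is integration by parts, with boundary terms allowed away from $D$. The form $\theta$ plays the role of the logarithmic derivative of a bump function. For example, let $f$ be real, $h=\varepsilon^2-\sum x_i^2$ and $\theta=dh/h^2$. Then $e^{-1/h}dx$ on $\{x\in\R^n: h>0,\ f>0\}$ is a Stokes measure. The measures of this kind for $f$ and $-f$ define the real log-canonical threshold.

\begin{theorem}\label{thmA}
Let $f$ be a reduced polynomial, $\alpha>0$ and $m\ge1$. Then $(s+\alpha)^m$ divides $b_f(s)$ if and only if $f$ has a Stokes measure of type $(\alpha,m)$.
\end{theorem}

Thus $b_f(s)$ is the least common multiple of the polynomials $(s+\alpha)^m$ over all types of Stokes measures. Nothing is assumed about the singular locus. If $f$ is not reduced, one can apply the theorem to $f+x_{n+1}^2$, since this replacement changes $b_f(s)/(s+1)$ only by the shift $s\mapsto s+\frac12$ \cite[Theorem 0.8]{S-micro}.

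For tuples, write $\one=(1,\ldots,1)$. {\it Very general} means outside countably many proper algebraic subsets.

\begin{theorem}\label{thmB}
Assume that $f_1\cdots f_r$ is reduced. Let $l$ be a polynomial of the form (\ref{eqL}), let $p$ be a very general real point of $\{l=0\}$, and let $m\ge1$. Then $l^m$ divides every element of $B_F$ if and only if $F$ has a $(p+\one)$-Stokes measure of type $(1,m)$.
\end{theorem}

The case $m=1$ characterises the codimension-one components of $Z(B_F)$.

The closest earlier results use integrals with cancellation. For isolated singularities, Malgrange \cite{Ma} described $b_f$ by the saturated Brieskorn lattice, that is, by periods of vanishing cycles. Blanco \cite{Bl} obtains roots from periods of relative cycles. Barlet \cite{Ba} showed that every root, up to an integer shift, is a pole of the meromorphic continuation of $|f|^{2s}$. Davis, L\H{o}rincz and Yang \cite{DLY} showed that no shift is needed for the minimal exponent, and they described the $V$-filtration by poles of twisted zeta functions. They also found a root that is not a pole of $|f|^{2s}$. So Lebesgue measure on $\C^n$ does not detect all roots even after analytic continuation, while Theorem \ref{thmA} detects each of them by absolute convergence.

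The strong monodromy conjecture predicts that the volume exponents of $p$-adic Haar measure give roots of $b_f$. By Theorem \ref{thmA}, for reduced $f$ this asks that each of them be the exponent of a Stokes measure. We do not prove that conjecture, and we do not obtain a formula for $b_f$ in terms of a log resolution.

The ``if'' parts follow the argument of \cite{Ko,S-real,BVV}. The converse has two steps. First, stratified Morse theory turns a factor $(s+\alpha)^m$ into complex-valued linear forms on the fibres of $f$. They satisfy the Gauss-Manin equations, have size $t^{\alpha-1}(\log t)^{m-1}$, and after normalisation are close to evaluation at a point. Second, we represent these forms by probability measures on the fibres, supported in one fixed compact set. This is the main technical result, Proposition \ref{propPos}. The idea of replacing a complex weight by a positive measure with the same holomorphic moments comes from the physics literature \cite{We,Sal}. Here it must be carried out uniformly along a degenerating family.

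Section \ref{secD} constructs the linear forms, and Section \ref{secU} the measures. Section \ref{secL} proves that measures give roots. Section \ref{secE} contains an explicit example.

\section{$\D_X[s]$-modules and periods}\label{secD}

We use standard facts on holonomic $\D$-modules and perverse sheaves from \cite{HTT,Di}. We write $X_t=\{f=t\}$ and $\|g\|_K=\sup_K|g|$, and $\cO$ denotes holomorphic functions.

\subsection{Restriction to a line}
For $c\in\C^r$ and a single variable $s$, put $u=f_1^{c_1}\cdots f_r^{c_r}f^s$. Let $b_{F,c}(s)$ be the monic polynomial of least degree with $b_{F,c}(s)u\in\D_X[s]fu$. It exists by Bernstein's theorem, and $b_{F,0}=b_f$. We will prove the following statement, which contains Theorem \ref{thmA}.

\begin{theorem}\label{thmC}
Let $f$ be reduced, $\alpha>0$ and $m\geq1$. Then $(s+\alpha)^m$ divides $b_{F,c}(s)$ if and only if $F$ has a $c$-Stokes measure of type $(\alpha,m)$.
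\end{theorem}

\begin{lemma}\label{lemLine}
Let $b_F$ be the greatest common divisor of the elements of $B_F$. If the class of $c$ in $\C^r/\C\one$ is very general, then $b_{F,c}(s)=b_F(c+s\one)$ up to a constant factor.
\end{lemma}

\begin{proof}
Let $\mathcal N_j=\D_X[s_1,\ldots,s_r]f^j\prod f_i^{s_i}$, $\mathcal M=\bigcup_j\mathcal N_j$ and $\mathcal T=\mathcal N_0/\mathcal N_1$. Let $C$ be the ring $\C[s_1-s_r,\ldots,s_{r-1}-s_r]$, and $\mathfrak m\subset C$ the maximal ideal of the line $c+\C\one$. A finitely generated $\D_X[s_1,\ldots,s_r]$-module becomes free over $C$ after inverting a non-zero element of $C$, by generic freeness for its associated graded module. Apply this to all $\mathcal N_j/\mathcal N_{j+1}$, and to $q\mathcal T$ and $\mathcal T/q\mathcal T$ for all divisors $q$ of $b_F$.

For very general $c$, the modules $\mathcal M/\mathcal N_j$ are then flat at $\mathfrak m$. Hence $\mathcal T/\mathfrak m\mathcal T=\D_X[s]u/\D_X[s]fu$. Moreover, $q$ kills this quotient if and only if $q\mathcal T$ is $C$-torsion, that is, $eq\in B_F$ for some $0\neq e\in C$.

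Write $B_F=b_FJ$. The zero locus of $J$ has codimension at least two, so $J\cap C\ne0$. The irreducible factors of $b_F$ have the form (\ref{eqL}), so they do not lie in $C$. Therefore $q$ kills $\mathcal T/\mathfrak m\mathcal T$ exactly when $b_F$ divides $q$. Each irreducible factor of $b_F$ has degree one on the line, and the claim follows.
\end{proof}

For $p$ as in Theorem \ref{thmB}, the multiplicity of $-1$ as a root of $b_{F,p+\one}$ is therefore the multiplicity of $l$ in $b_F$. So Theorem \ref{thmB} also follows from Theorem \ref{thmC}.

\subsection{An exact functor}\label{subH}
Fix an algebraic Whitney stratification of $X$, a non-open stratum $S$, and a point $o\in S$. Let $\ell$ be a polynomial with $\ell(o)=0$ such that $\ell|_S$ has a non-degenerate critical point at $o$, and $d\ell(o)$ is not in the closure of the conormal bundle of any other stratum. Then $o$ is an isolated stratified critical point of $\ell$. For $0<\delta\ll\varepsilon\ll1$ put
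$$A=\{\zeta\in\C:|\zeta|\le2\delta,\ |\zeta-\delta|\ge\delta/2\},\qquad W=\{\|x-o\|\le\varepsilon\}\cap\ell^{-1}(A),$$
$$h=\delta-\ell,\qquad\sigma=1/3,\qquad\theta=\sigma\,dh/h.$$
For a holonomic $\D_X$-module $Q$ define
$$H(Q)=Q^{an}(W)\Big/\sum_i(\pa_i+\theta_i)Q^{an}(W).$$
The compact set $W$ has a basis of Stein neighbourhoods, and $Q^{an}$ is an increasing union of coherent sheaves. Hence
\begin{equation}\label{eqH}
H(Q)=H^0(W,\DR(Q)\otimes\mathcal L),\qquad\mathcal L=\C\,h^{-\sigma},
\end{equation}
where $\DR(Q)$ is normalised to be perverse.

\begin{lemma}\label{lemExact}
The functor $H$ is exact on holonomic modules whose characteristic variety lies in the union of the conormal bundles of the strata.
\end{lemma}

\begin{proof}
Let $P=\DR(Q)$. It suffices to show that $R\Gamma(W,P\otimes\mathcal L)$ is concentrated in degree $0$. Let $\mathcal K$ be the derived direct image under $\ell$ of the restriction of $P$ to the closed $\varepsilon$-ball, considered on $\Delta=\{|\zeta|\le2\delta\}$. By the Milnor-L\^e fibration theorem, $\mathcal K$ is locally constant on $\Delta\setminus\{0\}$ and $R\Gamma(\Delta,\mathcal K)=\mathcal K_0=P_o$. The cone of $\mathcal K_0\to\mathcal K_\delta$ is the stalk at $o$ of the vanishing cycles $\phi_\ell P$. It is concentrated in degree $-1$, because $\phi_\ell P[-1]$ is perverse and vanishes on a punctured neighbourhood of $o$.

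So there is a distinguished triangle $(\mathcal K_0)_\Delta\to\mathcal K\to\mathcal E[1]$, where $\mathcal E$ is the extension by zero of a local system on $\Delta\setminus\{0\}$. The local system $\mathcal L$ comes from the annulus $A$ and has non-trivial monodromy, so $R\Gamma(A,\mathcal L)=0$. Up to homotopy, $A$ is a small disc around $0$ with one $1$-cell attached. Thus $R\Gamma(A,\mathcal E\otimes\mathcal L)$ is concentrated in degree $1$, and $R\Gamma(A,\mathcal K\otimes\mathcal L)$ in degree $0$.
\end{proof}

\subsection{Linear forms on the fibres}
Given $\theta$, write $\nabla_i=\pa_i+\theta_i+\sum_jc_j\pa_if_j/f_j$.

\begin{proposition}\label{propPer}
Suppose that $(s+\alpha)^m$ divides $b_{F,c}$. There is a point $o\in D$ with the following property. For every open ball $B_1$ centred at $o$ and every $\kappa>0$, there exist:
\begin{itemize}
\item a polynomial $h$ with $h(o)\ne0$, giving $\theta=dh/(3h)$;
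\item an open set $V\Subset B_1\setminus\{h=0\}$ and a compact set $K\subset V$;
\item a linear form $L$ on $\cO(V)$, bounded by a multiple of $\|\cdot\|_K$;
\item linear forms $\Lambda_t$ on $\cO(V)[1/f]$, holomorphic in $t$ for small $t$ with $\re t>0$;
\end{itemize}
such that:
\begin{enumerate}
\item[(a)] $\Lambda_t(fg)=t\Lambda_t(g)$;
\item[(b)] $\Lambda_t(\nabla_ig)=\frac{d}{dt}\Lambda_t(g\,\pa_if)$;
\item[(c)] $t^{1-\alpha}(-\log t)^{1-m}\Lambda_t(g)\to L(g)$ as $t\to0$, uniformly for $g\in\cO(V)$ with $\|g\|_K\le1$;
\item[(d)] $L(1)=1$, and $|L(g)-g(o)|\le\kappa\|g\|_{B_1}$ for $g\in\cO(B_1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\it Step 1: a holonomic module.} Put $z=s+\alpha$ and
$$M=(\C[x,1/f]\otimes\C[z]_{(z)})u,\qquad N_j=(\D_X\otimes\C[z]_{(z)})f^ju.$$
We have $b_{F,c}(s+j)N_j\subset N_{j+1}$, and $b_{F,c}(s+j)$ is a unit for $j\ll0$. So $z^eM\subset N_1$ for some $e\ge m$. The module $M/z^eM$ is an iterated extension of copies of $\C[x,1/f]\prod f_j^{c_j-\alpha}$, hence a regular meromorphic connection along $D$. Its quotient
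$$Q=M/(N_1+z^mN_0)$$
is holonomic and supported in $D$. The class $v\in Q$ of $z^{m-1}u$ is non-zero. Otherwise $z^{m-1}(N_0/N_1)=z^m(N_0/N_1)$, this module vanishes by nilpotency, and $z^m$ does not divide $b_{F,c}$. Put $Q_1=\D_Xv$.

{\it Step 2: the choice of $o$ and $\ell$.} Choose a Whitney stratification to which Lemma \ref{lemExact} applies for $Q$, and for which $\supp Q_1$ is a union of strata. Let $S$ be a stratum of maximal dimension $k$ in $\supp Q_1$. By Kashiwara's equivalence, $Q_1^{an}$ is, near a point of $S$, a direct sum of copies of the delta module $\mathcal B_S=\mathcal H^{n-k}_{[S]}(\cO)$. Let $\pi$ be the projection to one copy, so that $\pi(v)\neq0$. In local coordinates $(y,w)$ with $S=\{w=0\}$, the residue in the variables $w$ has the form
$$\Res(g\,\pi(v)\,dx)=\sum_{|\beta|\le b}a_\beta(y)\,(\pa_w^\beta g)(y,0)\,dy\qquad(g\in\cO),$$
where some $a_\beta$ with $|\beta|=b$ is non-zero. Take a general point $o$ of $S$ in this chart, and $\ell$ as in \ref{subH} with $d\ell(o)$ a general conormal vector. Then
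$$a:=\sum_{|\beta|=b}a_\beta(o)\,(-\pa_w\ell(o))^\beta\ne0.$$
By the Morse lemma we may assume that $y(o)=0$ and $\ell|_S=\sum y_i^2$. Given $B_1$, take $\varepsilon$ so small that the closed $\varepsilon$-ball lies in $B_1$ and in the chart.

{\it Step 3: a linear form close to evaluation.} If $k=0$, let $Z=\{o\}$. If $k>0$, let $Z\subset S\cap W$ be swept out by the spheres $\sqrt\zeta\,S^{k-1}$ as $\zeta$ runs once around $|\zeta-\delta|=\delta$, starting and ending at $0$. Here $S^{k-1}\subset\R^k$ is the unit sphere. With $h^\sigma$ continued along it, $Z$ is a twisted cycle: both end spheres collapse to $o$, and for $k=1$ the two points of each cancel. Since residues commute with $d$ up to sign,
$$\lambda(\xi)=\int_Z\Res(h^\sigma\pi(\xi)\,dx)$$
is a linear form on $H(Q_1)$.

On $Z$ we have $|h|=\delta$ and $y=O(\sqrt\delta)$. As $\delta\to0$, the largest contribution to $\lambda(gv)$ therefore comes from letting $b$ derivatives fall on $h^\sigma$. Rescaling $y$ by $\sqrt\delta$ and using Cauchy's estimates gives, for $g\in\cO(B_1)$,
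$$\lambda(gv)=\delta^{\sigma-b+k/2}\Big(a\,I\,\sigma(\sigma-1)\cdots(\sigma-b+1)\,g(o)+O(\sqrt\delta)\,\|g\|_{B_1}\Big).$$
Here $I=1$ if $k=0$. If $k>0$, then $I$ is the integral of $(1-\sum y_i^2)^{\sigma-b}dy$ over the rescaled cycle. By analytic continuation in the exponent from the integral over the real unit ball,
$$I=\pm(1-e^{2\pi i\sigma})\,\pi^{k/2}\,\frac{\Gamma(\sigma-b+1)}{\Gamma(\sigma-b+1+k/2)}.$$
This is non-zero because $\sigma=1/3$. Fix $\delta$ sufficiently small and rescale $\lambda$ so that $\lambda(v)=1$. Then $L(g):=\lambda(gv)$ satisfies (d).

{\it Step 4: extension and continuity.} By Lemma \ref{lemExact}, $H(Q_1)$ injects into $H(Q)$. Extend $\lambda$ to $H(Q)$ and pull it back to $H(M/z^eM)$. Let $V\Subset B_1\setminus\{h=0\}$ be a semialgebraic open neighbourhood of $W$. We obtain a $\C$-linear form $\lambda$ on $\cO(V)[1/f][z]u$. It kills the images of $\pa_i+\theta_i$ and of $z^e$, as well as $\cO(V)[z]fu$ and $z^m\cO(V)[z]u$.

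By Deligne's comparison theorem \cite{De}, $\DR(M/z^eM)$ is the derived direct image of its restriction $\mathcal V[n]$ to $X\setminus D$. By (\ref{eqH}), $\lambda$ therefore factors through the finite-dimensional space $H^n(V\setminus D,\mathcal V\otimes\mathcal L)$. So it is given by integration over a compact twisted cycle in $V\setminus D$. If $K$ is the support of this cycle, then
\begin{equation}\label{eqBound}
|\lambda(z^jgu)|\le C\|g\|_K\qquad(g\in\cO(V)[1/f],\ 0\le j<e).
\end{equation}

{\it Step 5: passage to the fibres.} Read $t^{-s}$ as $t^\alpha\exp(-z\log t)$ modulo $z^e$, and define
$$\Lambda_t(g)=(m-1)!\sum_{j\in\mathbb Z}\lambda\big(t^{j-1-s}gf^{-j}u\big).$$
The terms vanish for $j\ll0$, and by (\ref{eqBound}) the series converges for $|t|<\min_K|f|$. Shifting $j$ gives (a). For (b), multiply the identity
$$(\pa_i+\theta_i)(gf^{-j}u)=(\nabla_ig)f^{-j}u-(j-s)\,g\,(\pa_if)f^{-j-1}u$$
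by $t^{j-1-s}$, apply $\lambda$, and sum over $j$.

Finally, let $g\in\cO(V)$. The terms with $j<0$ vanish. Those with $j>0$ contribute $O(|t|^\alpha|\log t|^e)\|g\|_K$. The term $j=0$ is $t^{\alpha-1}$ times a polynomial in $-\log t$ of degree at most $m-1$. Its coefficients are bounded by (\ref{eqBound}), and its coefficient in degree $m-1$ is $L(g)$. This proves (c).
\end{proof}

\section{Upper bounds}\label{secU}

In this section $f$ is reduced. We prove that every factor $(s+\alpha)^m$ of $b_{F,c}$ comes from a measure.

\subsection{Two estimates}

\begin{lemma}\label{lemExt}
Let $\Omega\subset X$ be open and pseudoconvex, and let $U\Subset\Omega$ be open. There exist a compact set $T\subset\Omega\setminus\Sing D$ and a constant $C$ such that, for all small $t$ and all $g\in\cO(\Omega)$, there is $G\in\cO(U)$ with
$$G-g\in(f-t)\cO(U),\qquad\|G\|_U\le C\|g\|_{T\cap X_t}.$$
\end{lemma}

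\begin{proof}
We first find such an extension $G_p$ near each $p\in\Omega$. If $p\notin D$, take $G_p=0$. If $p\in D$, choose linear coordinates $(x',x_n)$ centred at $p$ and a polydisc $\Delta'\times\Delta\Subset\Omega$ on which, for small $t$, the function $f-t$ is a unit times a monic polynomial $P_t$ in $x_n$ with all roots in $\Delta$. Let $G_p$ be the remainder of $g$ on Weierstrass division by $P_t$.

The discriminant of $P_0$ is not identically zero, because $f$ is reduced. After a linear change of $x'$, there is a polydisc $\Delta''\Subset\Delta'$ centred at $0$ whose distinguished boundary $\Theta$ avoids its zeros. Over $\Theta$ the roots of $P_t$ are uniformly separated. Lagrange interpolation bounds the coefficients of $G_p$ on $\Theta$ by a constant times the supremum of $|g|$ on $(\Theta\times\overline\Delta)\cap X_t$. By the maximum principle the same bound holds on $\Delta''$. Note that $\Theta\times\overline\Delta$ avoids $\Sing D$.

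Choose a pseudoconvex $U'$ with $U\Subset U'\Subset\Omega$. Cover $\overline{U'}$ by finitely many of these neighbourhoods, with a partition of unity $\rho_p$, and let $T$ be the union of the sets $\Theta\times\overline\Delta$. Below, ``bounded'' means bounded by a constant times $\|g\|_{T\cap X_t}$, uniformly in $t$.

The holomorphic functions $(G_p-G_q)/(f-t)$ are bounded on compact subsets of the overlaps. This follows from the maximum principle on small discs whose boundaries avoid $D$. Hence $G'=\sum\rho_pG_p$ satisfies $\bar\pa G'=(f-t)\omega$ for a bounded smooth $\bar\pa$-closed form $\omega$ on $U'$. By H\"ormander's theorem \cite[Theorem 4.4.2]{Ho}, $\omega=\bar\pa\varphi$ with $\varphi$ smooth and bounded in $L^2(U')$. Then $G=G'-(f-t)\varphi$ is holomorphic and bounded in $L^2(U')$, hence bounded on $U$. The quotient $(G-g)/(f-t)$ is smooth, and therefore holomorphic.
\end{proof}

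For $o\in D$, fix a small open ball $B$ centred at $o$ such that every irreducible component of $D\cap B$ and of $\Sing D\cap B$ contains $o$. Let $B_1\Subset B$ be a concentric ball.

\begin{lemma}\label{lemHar}
There is a constant $C_0>0$ such that every $g\in\cO(D\cap B)$ with $\re g\ge0$ has an extension $G\in\cO(B)$ with $\|G-g(o)\|_{B_1}\le C_0\re g(o)$.
\end{lemma}

\begin{proof}
A resolution of a component of $D\cap B$ is a connected manifold containing a point above $o$. Apply Harnack's inequality there, along chains of coordinate balls. For each compact $E\subset D\cap B$ this gives a constant $C_E$ with $\|g-g(o)\|_E\le C_E\re g(o)$. In particular $g$ is constant if $\re g(o)=0$, and we take $G$ constant. The restriction $\cO(B)\to\cO(D\cap B)$ is surjective by Cartan's Theorem B. The remaining case follows from the open mapping theorem for Fr\'echet spaces.
\end{proof}

\subsection{Positive measures on the fibres}
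Suppose that $(s+\alpha)^m$ divides $b_{F,c}$. Take $o$ from Proposition \ref{propPer}, and then $B$, $B_1$ and $C_0$ as above. Apply that proposition with $\kappa=1/(2C_0)$. Put $\Omega=B\setminus\{h=0\}$, which is pseudoconvex, and $R=\C[x,1/h]$. For small $t$ with $\re t>0$, put $L_t=\Lambda_t/\Lambda_t(1)$. By (c), $L_t\to L$ uniformly on $\{\|g\|_K\le1\}$. By (a), $L_t$ kills $(f-t)\cO(V)$, and so $L$ kills $f\cO(V)$.

\begin{proposition}\label{propPos}
There is a compact set $E\subset\Omega$ such that, for all small $t$ with $\re t>0$, some probability measure $\nu_t$ on $E\cap X_t$ satisfies
$$\int g\,d\nu_t=L_t(g)\qquad\text{for all }g\in R.$$
\end{proposition}

\begin{proof}
Suppose not. Choose a compact exhaustion $E_j$ of $\Omega$ and $t_j\to0$ such that $L_{t_j}$ is not represented by a probability measure on $E_j\cap X_{t_j}$. The linear forms that are so represented make up a weakly compact convex subset of the dual of $R$. By the Hahn-Banach theorem, and after subtracting a constant, we find $g_j\in R$ with
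$$\re g_j\ge0\ \text{ on }E_j\cap X_{t_j},\qquad L_{t_j}(g_j)\in\R_{<0}.$$

Let $T$ be given by Lemma \ref{lemExt} for $U=V$. Enlarge it inside $\Omega\setminus\Sing D$ so that its interior meets each of the finitely many connected components of $D^\circ=(D\setminus\Sing D)\cap\Omega$. Since $L_{t_j}(g_j)\ne0$, the lemma shows that $g_j$ does not vanish identically on $T\cap X_{t_j}$. Rescale so that $\|g_j\|_{T\cap X_{t_j}}=1$.

Near a point of $D^\circ$ the function $f$ is a coordinate, so the fibres $X_t$ are parallel polydiscs. Harnack's inequality along chains of such charts shows that $\|g_j\|_{T'\cap X_{t_j}}$ is bounded in $j$, for every compact $T'\subset\Omega\setminus\Sing D$.

Exhaust $\Omega$ by open sets $U_1\Subset U_2\Subset\cdots$ with $T\cup\overline V\subset U_1$. Lemma \ref{lemExt} gives functions $G_{j,a}\in\cO(U_a)$, congruent to $g_j$ modulo $f-t_j$ and bounded in $j$. Along a subsequence, $G_{j,a}$ converges locally uniformly to some $G_a$ for every $a$. As $f$ is an open map, every point of $D$ is a limit of points of the fibres $X_{t_j}$. Hence the $G_a$ agree on $D$ and define $g\in\cO(D\cap\Omega)$ with $\re g\ge0$. The normalisation on $T$ gives $g\neq0$. Moreover
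$$L(G_1)=\lim_jL_{t_j}(G_{j,1})=\lim_jL_{t_j}(g_j)\in\R_{\le0}.$$

We claim that $g$ extends to $D\cap B$. Since $h(o)\ne0$, the function $h$ vanishes identically on no component of $D\cap B$ or of $\Sing D\cap B$. On each connected component of $(D\setminus\Sing D)\cap B$, the bounded function $(g-1)/(g+1)$ extends across $\{h=0\}$. By the maximum principle the extension omits the value $1$, so $g$ extends too. The remaining set $\Sing D\cap\{h=0\}\cap B$ has codimension at least two in $D$. A hypersurface is Cohen-Macaulay, so holomorphic functions extend across such a set \cite[Chapter II]{BS}. This proves the claim.

Let $G$ be the extension of $g$ from Lemma \ref{lemHar}. As $f$ is reduced, $G-G_1\in f\cO(V)$. Thus $L(G)=L(G_1)$ is real and non-positive. On the other hand, (d) applied to $G-g(o)$ gives
$$\re L(G)\ge\re g(o)-\kappa C_0\re g(o)=\tfrac12\re g(o).$$
So $\re g(o)=0$, and $G$ is a purely imaginary constant. This constant equals the real number $L(G)$. Hence $G=0$, contradicting $g\ne0$.
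\end{proof}

\subsection{Proof of Theorem \ref{thmC}: existence of the measure}
It remains to integrate the $\nu_t$ along a path on which $\Lambda_t(1)\,dt$ is positive. By (c),
$$\Phi(t):=\int_0^t\Lambda_\tau(1)\,d\tau=\alpha^{-1}t^\alpha(-\log t)^{m-1}(1+o(1)).$$
On the strip $|\im\zeta|<\pi/2$, as $\re\zeta\to-\infty$, we may therefore write
$$\Psi(\zeta):=\log\Phi(e^\zeta)=\alpha\zeta+(m-1)\log(-\zeta)-\log\alpha+o(1).$$
So $\im\Psi=\alpha\im\zeta+o(1)$, and $\Psi'\to\alpha$ on $|\im\zeta|\le1$ by Cauchy's estimates. For $\xi\le\xi_0\ll0$ there is thus a unique $\eta(\xi)\in(-1,1)$ with $\im\Psi(\xi+i\eta(\xi))=0$. It is smooth, and $\eta,\eta'\to0$ as $\xi\to-\infty$. Along the path $\gamma(\xi)=e^{\xi+i\eta(\xi)}$, the function $\Phi$ is positive and increasing.

Consider the pairs $(\xi,\nu)$, with $\nu$ a probability measure on $E$, such that $\nu$ satisfies Proposition \ref{propPos} for $t=\gamma(\xi)$. They form a closed set with non-empty compact fibres over $\xi$. So we can choose $\nu_{\gamma(\xi)}$ to be Borel in $\xi$ \cite[Theorem 18.18]{Ke}. Define
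$$\mu=\int_{-\infty}^{\xi_0}\nu_{\gamma(\xi)}\,d\Phi(\gamma(\xi)).$$
This is a finite positive measure on $E$ satisfying (S1). It has type $(\alpha,m)$, since
$$\mu\{|f|\le\rho\}=\Phi(\gamma(\log\rho))\sim\alpha^{-1}\rho^\alpha|\log\rho|^{m-1}.$$
For $g\in R[1/f]$ and $\re s\gg0$, property (a) gives $\int gf^sd\mu=\int_\gamma t^s\Lambda_t(g)\,dt$. By (a) and (b), the integral in (S2) equals
$$\int_\gamma\frac{d}{dt}\big(t^s\Lambda_t(g\,\pa_if)\big)\,dt=t_0^s\,\Lambda_{t_0}(g\,\pa_if),\qquad t_0=\gamma(\xi_0).$$
This is entire in $s$. \hfill$\Box$

\section{Lower bounds}\label{secL}

\subsection{Proof of Theorem \ref{thmC}: measures give roots}
Let $\mu$ be a $c$-Stokes measure of type $(\alpha,m)$. For $\xi=gu$ with $g\in R[1/f,s]$, put $I(\xi)=\int gf^sd\mu$. By (S2), $I((\pa_i+\theta_i)\xi)$ is entire. For $\varphi\in R$ we have
$$\varphi\,\pa_i\xi=(\pa_i+\theta_i)(\varphi\xi)-(\pa_i\varphi+\theta_i\varphi)\,\xi.$$
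Apply this repeatedly to a functional equation $b_{F,c}(s)u=P(s)fu$. We obtain finitely many $g_j\in R$ with
$$b_{F,c}(s)\int f^sd\mu=\sum_js^j\int g_jf^{s+1}d\mu+(\text{an entire function}).$$
Since $R$ is a ring of integrable functions, each $g_j$ lies in $L^q(\mu)$ for all finite $q$. By H\"older's inequality the right side is holomorphic for $\re s>-\alpha-1$. The left side is holomorphic for $\re s>-\alpha$, so the identity holds on that half-plane.

Take $s=-\alpha+\epsilon$ with $\epsilon>0$ small. By (S1) there is $\rho_0>0$, independent of $\epsilon$, such that $\re f^s\ge|f|^s/2$ on the part of $\supp\mu$ where $0<|f|\le\rho_0$. The integral over the rest is bounded. Furthermore,
$$\int_{|f|\le\rho_0}|f|^sd\mu\ge|s|\int_0^{\rho_0}\rho^{s-1}\mu\{|f|\le\rho\}\,d\rho\ge C\epsilon^{-m}$$
for some $C>0$. Hence $b_{F,c}(-\alpha+\epsilon)=O(\epsilon^m)$, and $(s+\alpha)^m$ divides $b_{F,c}$. \hfill$\Box$

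\begin{remark}
The measure that obeys integration by parts must itself be positive. Divergence after taking absolute values is not enough. For $f=x_1^2+x_2^2$, the function $|x_1|f^{-\lambda}$ is integrable near $0\in\R^2$ exactly for $\lambda<3/2$, while $b_f=(s+1)^2$. So the statements on higher real jumping numbers in \cite[Theorem 2]{S-real} and \cite[Theorem 4.2]{BVV} need a sign condition on the test function. Their statements on real log-canonical thresholds are not affected.
\end{remark}

\section{Example}\label{secE}

Let $f=xy+w^d$ with $d\ge2$. Then
$$b_f(s)=(s+1)\prod_{j=1}^{d-1}\Big(s+1+\frac jd\Big).$$
All jumping numbers of $f$ are integers, so none of them accounts for the roots $-1-j/d$. We give a Stokes measure for each of these roots.

Take $h=1$ and $\theta=\tau\,dw$ with $\tau=4d$. For a polynomial $g$, let $g_t(w)$ be its average over the circle $|x|=1$, $y=(t-w^d)/x$. This is a polynomial in $t$ and $w$. Write $g_t(w)e^{\tau w}=\sum a_kw^k$, and for $t>0$ put
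$$\Lambda_t(g)=\frac1d\sum_{\zeta^d=1}\zeta^{-j}\int_0^{\zeta t^{1/d}}g_t(w)e^{\tau w}dw=\sum_{k\equiv j\ (\mathrm{mod}\ d)}\frac{a_{k-1}}k\,t^{k/d}.$$
Up to a constant, this is the integral of $ge^{\tau w}dx\,dy\,dw/df$ over a combination of $d$ discs in $X_t$ with a common boundary. The combination is a cycle because $\sum\zeta^{-j}=0$. So (a) and (b) of Proposition \ref{propPer} hold. Also $\Lambda_t(1)$ is positive and of order $t^{j/d}$.

Put $m_k(t)=\Lambda_t(w^k)/\Lambda_t(1)$. As $t\to0$, we have $m_k(t)\to(j-1)\cdots(j-k)\,\tau^{-k}\le4^{-k}$ for $1\le k<j$, and $\sum_{k\ge j}m_k(t)=O(t)$. Hence for $0<t\le t_0\ll1$,
$$d\nu_t=\Big(1+2\sum_{k\ge1}m_k(t)\cos k\varphi\Big)\frac{d\varphi\,d\psi}{4\pi^2}$$
is a probability measure on the torus $w=e^{i\varphi}$, $x=e^{i\psi}$, $y=(t-w^d)/x$ in $X_t$. It represents $\Lambda_t/\Lambda_t(1)$. Thus
$$\mu=\int_0^{t_0}\nu_t\,\Lambda_t(1)\,dt$$
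is a Stokes measure of type $(1+j/d,1)$. The tori do not shrink as $t\to0$. The root is carried by the mass that integration by parts assigns to them.

\end{document}
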